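\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\acou}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\tr}{\op{tr}}
\newcommand{\Str}{\op{Str}}
\newcommand{\sdim}{\op{sdim}}
\newcommand{\ind}{\op{ind}}
\newcommand{\Ch}{\op{Ch}}
\newcommand{\ran}{\op{ran}}
\newcommand{\dom}{\op{dom}}
\newcommand{\coker}{\op{coker}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\HC}{\op{HC}}
\newcommand{\HP}{\op{HP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
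\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\numberwithin{equation}{section}

\begin{document}

\title{Invertible doubles and a short proof of the index formula for twisted spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponge and Wang proved that the Connes-Chern character of a $p$-summable twisted spectral triple computes the index of its
operator coupled with any $\sigma$-connection. We give a short proof of this theorem, including the construction of the
character in the invertible and non-invertible cases. The character can be computed from any invertible double of the
operator, selfadjoint or not. To each $\sigma$-connection we attach a double for which the pairing is a finite-dimensional
count of the kernel and cokernel. No trace formula for the Fredholm index and no operator homotopy is needed.
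\end{abstract}

\maketitle

\section{Introduction}
Twisted spectral triples were devised by Connes-Moscovici~\cite{CM} to bring type~III examples within reach of index theory.
In such a triple $(\cA,\cH,D)_\sigma$ the operators required to be bounded are $[D,a]_\sigma=Da-\sigma(a)D$, for a fixed
automorphism $\sigma$ of $\cA$. Ponge-Wang~\cite{PW} showed how to couple $D$ with a $\sigma$-connection $\nabla$ on a
finitely generated projective module $\cE$. Their main theorem says that, for a $p$-summable triple, the coupled operator
$D_\nabla$ satisfies
\begin{equation}\label{eq:intro}
 \ind D_\nabla=\acou{\Ch(D)_\sigma}{[\cE]},
\end{equation}
where $\Ch(D)_\sigma\in\HP^0(\cA)$ is the Connes-Chern character. This formula underlies their work on conformal
geometry~\cite{PW2}.

The existing proofs rest on a trace formula for the Fredholm index. For invertible $D$, and without connections,
Connes-Moscovici pass to two bounded Fredholm modules and apply the index theorem of~\cite{Co85}. Ponge-Wang use the
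stability of the index to replace $D_\nabla$ by a compression $\sigma(e)De$, and then apply H\"ormander's formula~\cite{Ho}
to a parametrix. In both cases the central step amounts to identifying $\Tr(P-Q)^{2k+1}$ with the index of a pair of
idempotents~\cite{ASS}. The shortest proof of that identity known to us is Kalton's~\cite{Kal}, which combines a Riesz
decomposition with commutator identities. A non-invertible $D$ is handled in~\cite{PW} by doubling, and a separate homotopy
argument shows that the two resulting definitions of $\Ch(D)_\sigma$ are consistent.

The aim of this paper is to replace both the trace formula and the homotopy argument by a single observation. Call
\emph{invertible double} any odd invertible bounded perturbation $L$ of $D\oplus(-D)$. Each such $L$ gives a homomorphism from
$\cA$ to one fixed algebra, and the character is the pullback of one fixed cocycle. The homomorphisms given by $L$ and $L'$
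are conjugate by means of $L^{-1}L'$, so the choice of $L$ is immaterial. This settles the consistency of the definitions. It
also lets us fit $L$ to the connection. If $\cE=e\cA^q$, then $D_\nabla$ is a direct summand of a bounded perturbation $T$ of
$D\otimes 1_q$. With $K$ and $C$ the orthogonal projections onto $\ker T$ and $\ker T^*$, we find that
\begin{equation}\label{eq:intro-L}
 L=\begin{pmatrix}T&C\\ K&-T^*\end{pmatrix}\qquad\text{gives}\qquad
 L^{-1}[L,e]_\sigma=\begin{pmatrix}Ke&*\\ 0&-C\sigma(e)C\end{pmatrix}.
\end{equation}
The diagonal entries count the kernel and the cokernel of $D_\nabla$, and this is~\eqref{eq:intro}. From operator theory we
only need the basic properties of the Schatten ideals and the fact that $1+R$ is Fredholm when $R$ is compact. Even the
stability of the index under perturbations is not used.

Several ingredients are borrowed. The pair of representations $a$ and $D^{-1}\sigma(a)D$ appears in~\cite{CM}, following
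\cite[Part~I, \S6]{Co85}. It is a quasihomomorphism in the sense of Cuntz~\cite{Cu}, and characters of quasihomomorphisms are
studied in~\cite{CC,Ni}. Their invariance under conjugation is proved in much greater generality by Perrot~\cite{Pe}; see also
Kaad~\cite{Kaa} on summable perturbations of Fredholm modules. Lemma~\ref{lem:cocycle} condenses a computation
of~\cite{Co85,PW}. Removing the off-diagonal part of $D$ with respect to an idempotent is a standard device (see,
e.g.,~\cite{GS}). Completing a Fredholm operator to an invertible matrix is familiar from the boundary map of $K$-theory and
from Grushin problems~\cite{SZ}. What we have not found in the literature is the use of the double~\eqref{eq:intro-L} to
obtain~\eqref{eq:intro} from conjugation invariance alone.

In Section~\ref{sec:triples}, we recall the definitions and realize $D_\nabla$ as a direct summand. In
Section~\ref{sec:cyclic}, we list the general facts on cyclic cohomology that we use and construct the fixed cocycle. In
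Section~\ref{sec:index}, we define the Connes-Chern character and prove~\eqref{eq:intro}. Appendix~\ref{app:metric} contains
the proof of a lemma on Hermitian metrics.

\section{Twisted Spectral Triples and $\sigma$-Connections}\label{sec:triples}
In this section, we fix the setting, which is that of~\cite{PW}, and put the coupled operator in a convenient form. A bounded
operator defined on a dense subspace is identified with its closure. An unbounded operator is called invertible if it maps its
domain bijectively onto the whole space and its inverse is bounded.

\subsection{Twisted spectral triples}
We write $\cL^p$, $1\leq p<\infty$, for the Schatten ideals.

\begin{definition}[\cite{CM}]
A twisted spectral triple $(\cA,\cH,D)_\sigma$ is formed by
\begin{enumerate}
\item a unital $*$-algebra $\cA$ with a unital $*$-representation by even bounded operators on a $\Z_2$-graded Hilbert space
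$\cH=\cH^+\oplus\cH^-$;
\item an automorphism $\sigma$ of $\cA$ satisfying $\sigma(a)^*=\sigma^{-1}(a^*)$;
\item an odd selfadjoint operator $D$ with compact resolvent, such that every $a\in\cA$ preserves $\dom D$ and
$[D,a]_\sigma=Da-\sigma(a)D$ is bounded.
\end{enumerate}
It is $p$-summable if $(D+i)^{-1}\in\cL^p$.
\end{definition}

We fix such a triple. For $q\geq1$ we let $D$ and $\sigma$ act entrywise on $\cH^q$ and on matrices over $\cA$. Then
$(M_q(\cA),\cH^q,D)_\sigma$ is again a twisted spectral triple, with the same summability.

\subsection{Coupled operators}
Let $\cE$ be a finitely generated projective right $\cA$-module. A \emph{$\sigma$-translation} of $\cE$ is a second such
module $\cE^\sigma$ with a $\C$-linear bijection $\sigma^\cE:\cE\to\cE^\sigma$ satisfying
$\sigma^\cE(\xi a)=\sigma^\cE(\xi)\sigma(a)$. The operators $a[D,b]_\sigma$, $a,b\in\cA$, span an $\cA$-bimodule $\Omega^1$
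of odd bounded operators.

\begin{definition}[\cite{PW}]
A $\sigma$-connection is a linear map $\nabla:\cE\to\cE^\sigma\otimes_\cA\Omega^1$ obeying the Leibniz rule
$\nabla(\xi a)=(\nabla\xi)a+\sigma^\cE(\xi)\otimes[D,a]_\sigma$. Its coupled operator is
\begin{equation*}
 D_\nabla:\cE\otimes_\cA\dom D\longrightarrow\cE^\sigma\otimes_\cA\cH,\qquad
 D_\nabla(\xi\otimes\zeta)=\sigma^\cE(\xi)\otimes D\zeta+(\nabla\xi)\zeta,
\end{equation*}
where $(\eta\otimes\alpha)\zeta$ stands for $\eta\otimes\alpha\zeta$.
\end{definition}

From now on we identify $\cE$ with $e\cA^q$ for an idempotent $e\in M_q(\cA)$, and we set $f=\sigma(e)$. The map
$\sigma^\cE(\xi)\mapsto\sigma(\xi)$ is a module isomorphism $\cE^\sigma\to f\cA^q$, which we also treat as an identification.
Let $e_1,\dots,e_q$ be the columns of $e$. For any left $\cA$-module $M$, the map $\xi\otimes\zeta\mapsto\xi\zeta$ identifies
$\cE\otimes_\cA M$ with $eM^q$, the inverse being $(\zeta_j)\mapsto\sum e_j\otimes\zeta_j$. In the same way
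$\cE^\sigma\otimes_\cA M=fM^q$. Thus $D_\nabla$ is an odd operator from $e\cH^q$ to $f\cH^q$, with domain
$e(\dom D)^q=e\cH^q\cap(\dom D)^q$.

In~\cite{PW} these two spaces get their topologies from Hermitian metrics on $\cE$ and $\cE^\sigma$. A \emph{Hermitian metric}
on $\cE$ is an $\cA$-sesquilinear map $(\cdot,\cdot):\cE\times\cE\to\cA$ such that $(\xi,\xi)\geq0$ for all $\xi$, and
$\xi\mapsto(\xi,\cdot)$ is a bijection from $\cE$ to $\Hom_\cA(\cE,\cA)$. The next lemma, applied to $\cE$ and $\cE^\sigma$,
allows us to forget the metrics.

\begin{lemma}\label{lem:metric}
For any Hermitian metric on $\cE$, the form $(\xi\otimes\zeta,\xi'\otimes\zeta')\mapsto\acou{\zeta}{(\xi,\xi')\zeta'}$ is an
inner product on $e\cH^q$ whose norm is equivalent to the norm inherited from $\cH^q$.
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app:metric}.
\end{proof}

\begin{proposition}\label{prop:summand}
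There is an odd bounded operator $V$ on $\cH^q$ such that $T=D+V$ extends $D_\nabla$ and satisfies $Te=fT$. The operators $T$,
$T^*$ and $D_\nabla$ are closed and Fredholm. Moreover, $e$ acts on $\ker T$, $f$ acts on $\coker T$, and as graded spaces
\begin{equation}\label{eq:ker}
 \ker D_\nabla=e(\ker T),\qquad \coker D_\nabla\simeq f(\coker T).
\end{equation}
\end{proposition}
\begin{proof}
Let $\omega=f\omega\in M_q(\Omega^1)$ be the matrix with columns $\nabla e_j$. For $\xi=\sum e_j\xi_j\in\cE$ the Leibniz rule
gives $\nabla\xi=\omega\xi+fD\xi-\sigma(\xi)D$ on $\dom D$. Hence
\begin{equation*}
 \sigma(\xi)D\zeta+(\nabla\xi)\zeta=f(D+\omega)\xi\zeta,\qquad\zeta\in\dom D.
\end{equation*}
So $D_\nabla$ is well defined and is the restriction of $f(D+\omega)$ to $e(\dom D)^q$. On $(\dom D)^q$ set
\begin{equation*}
 T=f(D+\omega)e+(1-f)D(1-e)=D+V,\qquad V=\omega e+(2f-1)[D,e]_\sigma.
\end{equation*}
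Then $V$ is odd and bounded, $T$ extends $D_\nabla$, and $Te=fT$.

The operator $T$ is closed. It is Fredholm because $(D+i)^{-1}$ maps $\cH^q$ bijectively onto its domain and
$T(D+i)^{-1}-1=(V-i)(D+i)^{-1}$ is compact. The same applies to $T^*=D+V^*$. Finally, $Te=fT$ means that $T$ is block diagonal
from $e\cH^q\oplus(1-e)\cH^q$ to $f\cH^q\oplus(1-f)\cH^q$. These are direct sums of closed graded subspaces and the first
block is $D_\nabla$, whence the remaining assertions.
\end{proof}

Let $D_\nabla^\pm$ be the part of $D_\nabla$ that goes from $e(\cH^\pm)^q$ to $f(\cH^\mp)^q$. The index of $D_\nabla$ is
defined in~\cite{PW} as $\frac12(\ind D_\nabla^+-\ind D_\nabla^-)$. Write $\sdim W=\dim W^+-\dim W^-$ for a finite-dimensional
graded space $W$. As the even part of $\coker D_\nabla$ is $\coker D_\nabla^-$ and its odd part is $\coker D_\nabla^+$, the
definition reads
\begin{equation}\label{eq:index}
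 \ind D_\nabla=\tfrac12\left(\sdim\ker D_\nabla+\sdim\coker D_\nabla\right).
\end{equation}

\section{Cyclic Cohomology and the Algebra of Pairs}\label{sec:cyclic}
In this section, we construct the cocycles whose pullbacks will represent the Connes-Chern character. Our normalizations are
those of~\cite{PW}.

\subsection{Cyclic cohomology and $K$-theory}
Let $\cB$ be a unital algebra over $\C$. An $m$-cochain is an $(m+1)$-linear form $\varphi$ on $\cB$. It is \emph{cyclic} if
$\varphi(x^m,x^0,\dots,x^{m-1})=(-1)^m\varphi(x^0,\dots,x^m)$. Its Hochschild coboundary is
\begin{equation*}
 b\varphi(x^0,\dots,x^{m+1})=\sum_{j=0}^m(-1)^j\varphi(x^0,\dots,x^jx^{j+1},\dots,x^{m+1})
 +(-1)^{m+1}\varphi(x^{m+1}x^0,x^1,\dots,x^m).
\end{equation*}
Connes' operator $B$ lowers the degree by one, anticommutes with $b$, and vanishes on cyclic cochains. If $\varphi$ is
\emph{normalized}, i.e., vanishes when $x^j=1$ for some $j\geq1$, then
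\begin{equation}\label{eq:B}
 B\varphi(x^0,\dots,x^{m-1})=\sum_{j=0}^{m-1}(-1)^{(m-1)j}\varphi(1,x^j,\dots,x^{m-1},x^0,\dots,x^{j-1}).
\end{equation}
The cohomology of $b$ on cyclic cochains is $\HC^\bullet(\cB)$, and the even cohomology of $b+B$ on finite sums of cochains is
$\HP^0(\cB)$. A cyclic $2k$-cocycle has a class in both. We use three textbook facts (see \cite[Part~II]{Co85},
\cite[Chapter~III]{Co94} or~\cite{Lo}).
\begin{enumerate}
\item[(C1)] Pulling back cyclic cocycles by an algebra homomorphism, unital or not, induces maps on $\HC^{2k}$ and on $\HP^0$.
(Recall that $\HP^0=\varinjlim(\HC^{2k},S)$, and that the periodicity operator $S$ does not involve the unit.)
\item[(C2)] Inner automorphisms of $\cB$ act as the identity on $\HC^{2k}(\cB)$.
\item[(C3)] There is a pairing $\HP^0(\cB)\times K_0(\cB)\to\C$ which, for a cyclic $2k$-cocycle $\varphi$ and an idempotent
$\varepsilon\in M_q(\cB)$, is given by
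\begin{equation*}
 \acou{\varphi}{\varepsilon}=(-1)^k\frac{(2k)!}{k!}(\tr\#\varphi)(\varepsilon,\dots,\varepsilon).
\end{equation*}
Here $(\tr\#\varphi)(\mu^0\otimes x^0,\dots,\mu^{2k}\otimes x^{2k})=\tr(\mu^0\cdots\mu^{2k})\varphi(x^0,\dots,x^{2k})$ for
$\mu^j\in M_q(\C)$. In particular, conjugate idempotents have the same pairing with $\varphi$.
\end{enumerate}

\subsection{The algebra of pairs}
Let $\cK$ be a Hilbert space with grading operator $\gamma$, and set $\Str X=\Tr(\gamma X)$. We denote by $\cP(\cK)$ the set of
pairs $x=(x_0,x_1)$ of even bounded operators on $\cK$ such that
\begin{equation*}
 \delta x:=x_0-x_1\in\cL^p.
\end{equation*}
It is a unital algebra under componentwise operations. For $2k+1\geq p$, H\"older's inequality and the trace property show
that we get cyclic cochains on $\cP(\cK)$ by setting
\begin{equation*}
 t_{2k}(x^0,\dots,x^{2k})=\Str(\delta x^0\cdots\delta x^{2k}),\qquad \tau_{2k}=c_kt_{2k},\qquad
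 c_k=\frac{(-1)^k}{2}\frac{k!}{(2k)!}.
\end{equation*}

\begin{lemma}[cf.~\cite{Co85,PW}]\label{lem:cocycle}
The cochains $\tau_{2k}$, $2k+1\geq p$, are cyclic cocycles, and they all have the same class in $\HP^0(\cP(\cK))$.
\end{lemma}
\begin{proof}
Read subscripts modulo $2$. For either value of $i$ we have
\begin{equation}\label{eq:Leibniz}
 \delta(xy)=x_i\,\delta y+(\delta x)\,y_{i+1}.
\end{equation}
Put $m=2k+1$ and $\psi_i(x^0,\dots,x^m)=\Str(x^0_i\,\delta x^1\cdots\delta x^m)$. For $1\leq j\leq m+1$, let $s_j$ be obtained
from $\Str(x^0_i\,\delta x^1\cdots\delta x^{m+1})$ by replacing $\delta x^j$ with $x^j_{i+j-1}$. By~\eqref{eq:Leibniz}, the
terms of $b\psi_i(x^0,\dots,x^{m+1})$ other than the last add up to $s_1+\sum_{j=1}^m(-1)^j(s_j+s_{j+1})=-s_{m+1}$. Adding the
last term gives
\begin{equation*}
 b\psi_i(x^0,\dots,x^{m+1})=\Str\left(x^0_i\,\delta x^1\cdots\delta x^m\,(x_i^{m+1}-x_{i+1}^{m+1})\right)
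 =(-1)^i\Str\left(x^0_i\,\delta x^1\cdots\delta x^{m+1}\right).
\end{equation*}
Thus $\psi=\psi_0+\psi_1$ satisfies $b\psi=t_{2k+2}$. As $\psi$ is normalized and $\psi(1,\cdot,\dots,\cdot)=2t_{2k}$,
formula~\eqref{eq:B} gives $B\psi=2m\,t_{2k}$. Therefore $2m\,bt_{2k}=-Bb\psi=-Bt_{2k+2}=0$. Since $c_k=-2m\,c_{k+1}$, we also
get $\tau_{2k+2}-\tau_{2k}=c_{k+1}(b+B)\psi$.
\end{proof}

\section{Invertible Doubles and the Index Formula}\label{sec:index}
In this section, the triple $(\cA,\cH,D)_\sigma$ is $p$-summable and $k$ is any integer with $2k+1\geq p$. The operator $D$
may have a kernel.

\subsection{The Connes-Chern character}
Let $\gamma$ be the grading of $\cH$. We grade $\tilde\cH=\cH\oplus\cH$ by $\gamma\oplus(-\gamma)$ and set
\begin{equation*}
 \tilde D=\begin{pmatrix}D&1\\1&-D\end{pmatrix},\qquad \pi(a)=\begin{pmatrix}a&0\\0&0\end{pmatrix},\quad a\in\cA.
\end{equation*}
The operator $\tilde D$ is odd and selfadjoint with square $(D^2+1)\oplus(D^2+1)$, so it has an inverse in $\cL^p$.

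\begin{definition}
An invertible double of $D$ is an odd invertible operator $L$ on $\tilde\cH$, not necessarily selfadjoint, such that
$\dom L=\dom\tilde D$ and $L-\tilde D$ is bounded.
\end{definition}

For such an $L$ we write $[L,a]_\sigma=L\pi(a)-\pi(\sigma(a))L$. This operator is bounded, since it differs from
$[D,a]_\sigma\oplus0$ by a bounded operator.

\begin{lemma}\label{lem:conjugate}
Every invertible double $L$ defines an algebra homomorphism
\begin{equation*}
 \rho_L:\cA\longrightarrow\cP(\tilde\cH),\qquad \rho_L(a)=\left(\pi(a),\,L^{-1}\pi(\sigma(a))L\right).
\end{equation*}
Any two of these homomorphisms are conjugate by an invertible element of $\cP(\tilde\cH)$.
\end{lemma}
\begin{proof}
We have $L^{-1}=\tilde D^{-1}\bigl(1+(\tilde D-L)L^{-1}\bigr)\in\cL^p$. Hence the even operator
$L^{-1}\pi(\sigma(a))L=\pi(a)-L^{-1}[L,a]_\sigma$ is bounded, and $\rho_L(a)\in\cP(\tilde\cH)$. Multiplicativity is clear on
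$\dom\tilde D$ and extends by density. If $L'$ is another invertible double, then
\begin{equation*}
 u=L^{-1}L'=1+L^{-1}(L'-L)
\end{equation*}
is even and lies in $1+\cL^p$. By symmetry the same is true of its inverse $L'^{-1}L$. So $(1,u)$ is invertible in
$\cP(\tilde\cH)$, and $\rho_{L'}(a)=(1,u)^{-1}\rho_L(a)(1,u)$.
\end{proof}

The pullback of $\tau_{2k}$ by $\rho_L$ is the cochain
\begin{equation}\label{eq:tauL}
 \tau^L_{2k}(a^0,\dots,a^{2k})=c_k\Str\left(L^{-1}[L,a^0]_\sigma\cdots L^{-1}[L,a^{2k}]_\sigma\right),\qquad a^j\in\cA.
\end{equation}

\begin{proposition}\label{prop:character}
The cochain $\tau_{2k}^L$ is a cyclic cocycle. Its class in $\HC^{2k}(\cA)$ does not depend on $L$, and its class in
$\HP^0(\cA)$ depends neither on $L$ nor on $k$.
\end{proposition}
\begin{proof}
The cocycle property and the independence of $k$ follow from Lemma~\ref{lem:cocycle} and (C1). The independence of $L$ follows
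from Lemma~\ref{lem:conjugate} and (C2).
\end{proof}

\begin{definition}
The Connes-Chern character $\Ch(D)_\sigma\in\HP^0(\cA)$ is the common class of the cocycles $\tau_{2k}^L$.
\end{definition}

This is the class defined in~\cite[\S7]{PW}. Indeed, $L=\tilde D$ gives the cocycle denoted there by $\overline\tau^D_{2k}$,
which defines the character in the general case. When $D$ is invertible we may also take $L=D\oplus(-D)$. Then
$L^{-1}[L,a]_\sigma=D^{-1}[D,a]_\sigma\oplus0$, and~\eqref{eq:tauL} becomes the cocycle
\begin{equation*}
 \tau_{2k}^D(a^0,\dots,a^{2k})=c_k\Str\left(D^{-1}[D,a^0]_\sigma\cdots D^{-1}[D,a^{2k}]_\sigma\right),
\end{equation*}
which defines the character in the invertible case. So Proposition~\ref{prop:character} includes the agreement of the two
definitions.

\subsection{The index formula}
It remains to choose a double that fits the connection.

\begin{theorem}[Ponge-Wang~\cite{PW}]\label{thm:main}
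Suppose that $(\cA,\cH,D)_\sigma$ is a $p$-summable twisted spectral triple, $\cE$ is a finitely generated projective right
$\cA$-module, and $\nabla$ is a $\sigma$-connection on $\cE$. Then $D_\nabla$ is closed and Fredholm, and
\begin{equation*}
 \ind D_\nabla=\acou{\Ch(D)_\sigma}{[\cE]}.
\end{equation*}
\end{theorem}
\begin{proof}
The first assertion is part of Proposition~\ref{prop:summand}, whose notation $e$, $f$, $T$ we keep. We work with the triple
$(M_q(\cA),\cH^q,D)_\sigma$. For this triple the cocycle attached to $\tilde D$ is $\tr\#\tau_{2k}^{\tilde D}$, so (C3) gives
$\acou{\Ch(D)_\sigma}{[\cE]}=\acou{\tau_{2k}}{\rho_{\tilde D}(e)}$. If $L$ is any invertible double for this triple, then the
idempotents $\rho_{\tilde D}(e)$ and $\rho_L(e)$ are conjugate by Lemma~\ref{lem:conjugate}. Hence, by (C3) again,
\begin{equation}\label{eq:pairing}
 \acou{\Ch(D)_\sigma}{[\cE]}=\acou{\tau_{2k}}{\rho_L(e)}=\tfrac12\Str\left((L^{-1}[L,e]_\sigma)^{2k+1}\right).
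\end{equation}

Let $K$ and $C$ be the orthogonal projections onto $\ker T$ and $\ker T^*$. They are even and have finite rank. As $T$ and
$T^*$ have closed range, they have bounded partial inverses $G$ and $G'$, which take values in $(\dom D)^q$ and satisfy
\begin{equation*}
 GT\subset T^*G'=1-K,\qquad G'T^*\subset TG=1-C,\qquad KG=GC=CG'=G'K=0.
\end{equation*}
In addition, $TK$, $CT$, $T^*C$ and $KT^*$ vanish. Multiplying out in both orders, we see that
\begin{equation*}
 L=\begin{pmatrix}T&C\\K&-T^*\end{pmatrix}\qquad\text{has inverse}\qquad L^{-1}=\begin{pmatrix}G&K\\C&-G'\end{pmatrix}.
\end{equation*}
The operator $L$ is odd for $\gamma\oplus(-\gamma)$, and $T-D$ and $T^*-D$ are bounded. Thus $L$ is an invertible double.
Since $Te=fT$, we get
\begin{equation*}
 L^{-1}[L,e]_\sigma=\begin{pmatrix}G&K\\C&-G'\end{pmatrix}\begin{pmatrix}0&-fC\\Ke&0\end{pmatrix}
 =\begin{pmatrix}Ke&-GfC\\0&-CfC\end{pmatrix}.
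\end{equation*}
This matrix is triangular and the second copy of $\cH^q$ carries the opposite grading. So~\eqref{eq:pairing} becomes
\begin{equation*}
 \acou{\Ch(D)_\sigma}{[\cE]}=\tfrac12\Str\left((Ke)^{2k+1}\right)+\tfrac12\Str\left((CfC)^{2k+1}\right),
\end{equation*}
with both supertraces taken on $\cH^q$.

The operator $Ke$ has range in $\ker T$, and on $\ker T$ it is the idempotent $e$. The operator $CfC$ has range in $\ker T^*$,
and on $\ker T^*\simeq\coker T$ it is the idempotent induced by $f$. The two supertraces are therefore $\sdim e(\ker T)$ and
$\sdim f(\coker T)$. By~\eqref{eq:ker} and~\eqref{eq:index}, half their sum is $\ind D_\nabla$.
\end{proof}

\begin{remark}
The theorem shows that $\ind D_\nabla$ depends only on $[\cE]\in K_0(\cA)$, and does so additively. For the Grassmannian
$\sigma$-connection $\nabla\xi=f([D,\xi_j]_\sigma)_j$ the coupled operator is $\sigma(e)De$. Thus the existence of the index map
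$\ind_{D,\sigma}:K_0(\cA)\to\frac12\Z$ and the equality $\ind_{D,\sigma}[\cE]=\ind D_\nabla$, which are preliminary steps
in~\cite[\S\S4--5]{PW}, come out here as consequences.
\end{remark}

\begin{remark}
If $D_0$ and $D_1$ are odd invertible bounded perturbations of $D$, then each $D_j\oplus(-D_j)$ is an invertible double of $D$.
By Proposition~\ref{prop:character}, the cocycles $\tau_{2k}^{D_0}$ and $\tau_{2k}^{D_1}$ have the same class in
$\HC^{2k}(\cA)$. This recovers the homotopy invariance of~\cite[Appendix~C]{PW} without assuming that a path of invertible
operators joins $D_0$ to $D_1$.
\end{remark}

\begin{remark}
We have not used the relation $\sigma(a)^*=\sigma^{-1}(a^*)$. Nor have we used the standing assumption of~\cite{PW} that $\cA$
is stable under holomorphic functional calculus.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:metric}}\label{app:metric}
Let $g\in M_q(\cA)$ be the Gram matrix $g_{ij}=(e_i,e_j)$. Then $(ex,ey)=x^*gy$ for all $x,y\in\cA^q$, so the form under study
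is $(v,w)\mapsto\acou{v}{gw}$ on $e\cH^q$.

For $x\in\cA^q$ and $\zeta\in\cH$ we have $\acou{x\zeta}{gx\zeta}=\acou{\zeta}{(ex,ex)\zeta}\geq0$. Thus $g$ is positive on the
invariant subspace $(\overline{\cA\zeta})^q$. Since $\cH$ is an orthogonal sum of cyclic subspaces $\overline{\cA\zeta}$, the
operator $g$ is positive on $\cH^q$.

By nondegeneracy there are $\eta_1,\dots,\eta_q\in\cE$ such that $(\eta_i,\xi)=\xi_i$ for all $\xi\in\cE$. The matrix $h$ with
columns $\eta_i$ then satisfies $h^*ge=e$. For $v\in e\cH^q$ we therefore have
\begin{equation*}
 \|v\|=\|h^*gv\|\leq\|h^*g^{1/2}\|\,\|g^{1/2}v\|\qquad\text{and}\qquad\|g^{1/2}v\|\leq\|g^{1/2}\|\,\|v\|.
\end{equation*}
As $\|g^{1/2}v\|^2=\acou{v}{gv}$, the lemma follows.\qed

\end{document}
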